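# Stable immersions in all cusped orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calegari–Louwsma and Walker showed that, in many hyperbolic orbifolds with one cusp, multiplying a rationally null-homologous element by suitable high powers of the boundary gives a geodesic that virtually bounds an immersed surface. We prove this for every orientable finite-area orbifold with any positive number of cusps, and for all exponents above a linear threshold. We also determine exactly which covers of the geodesic bound. For the once-punctured torus we show that the optimal threshold is $|w|/2+O(1)$. The general theorem follows from a criterion that reduces the immersion problem to bin packing, up to an additive constant per cusp excursion.

## 1. Introduction

Let $\Sigma=\Gamma\backslash\mathbb H^2$ be an oriented hyperbolic orbifold of finite area with $r\ge1$ cusps. Removing small cusp neighbourhoods leaves a compact orbifold $X$. Orient its boundary circles $\partial_iX$ with $X$ on the left, and fix $b_i\in\Gamma$ representing $\partial_iX$. If $r=1$, write $b=b_1$.

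A *multicurve* is a finite nonempty list $C$ of hyperbolic conjugacy classes, viewed as oriented closed geodesics. Repetitions and proper powers are allowed, and $\#C$ is the number of entries. We say that $C$ *bounds* if there is an orientation-preserving immersion $S\to\Sigma$, in the orbifold sense, of a compact oriented surface whose boundary circles are exactly these geodesics. A *cover of degree $d$* of $C$ replaces each entry $g$ by entries $g^{d_1},\dots,g^{d_m}$, where $d_j\ge1$ and $\sum d_j=d$. We say that $C$ *virtually bounds* if some cover of it bounds.

If $C$ is rationally null-homologous, let $\operatorname{rot}(C)$ be $1/2\pi$ times the signed area of a rational 2-chain that it bounds. If $C$ bounds $S$, then $\operatorname{rot}(C)=-\chi(S)$ by Gauss–Bonnet. So two conditions are necessary for bounding:

- **(H)** $[C]=0$ in $H_1(\Gamma;\mathbb Z)$.
- **(P)** $\operatorname{rot}(C)$ is an integer congruent to $\#C$ modulo $2$.

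### Previous results

Calegari [C] proved that, on a surface, any null-homologous chain virtually bounds after *adding* a large multiple of the boundary. He showed that virtual bounding is equivalent to $\operatorname{scl}=\operatorname{rot}/2$, where scl is stable commutator length. He conjectured a *multiplicative* version: on the once-punctured torus, $w[a_1,a_2]^n$ virtually bounds for null-homologous $w$ and large $n$.

Calegari and Louwsma [CL] proved that $wb^n$ virtually bounds for all large $n$ in the $(2,p,\infty)$ orbifolds. For the modular orbifold they gave an explicit linear threshold and allowed additional fixed geodesics. They suggested that the theorem should hold for all $(p,q,\infty)$ orbifolds, and even for all disk orbifolds.

Walker [W] proved two theorems for one cusp and hyperbolic, rationally null-homologous $w$.

- In positive genus, $wb^n$ virtually bounds for all large $n$. This settled Calegari's conjecture. Without cone points, his covers have degree $1$ or $2$ according to the parity of $n$.
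- For a disk with at least three cone points, of orders $o_j$, the element $wb^n$ virtually bounds for all large $n$ in one residue class modulo $\gcd_j(o_j-1)$.

These are the best results I know of. They leave open the $(p,q,\infty)$ orbifolds with $p,q\ge3$, the other residue classes for disks, and all orbifolds with several cusps.

### New results

**Theorem A.** *Fix $\Sigma$ and a finite generating set of $\Gamma$. There is a constant $K$ with the following property. Let $C$ be a rationally null-homologous multicurve whose entries are written as products of generators, their inverses, and blocks $b_i^n$. Let $\lambda$ be the total number of factors, a block counting as one factor. Suppose there is at least one block, and every block has exponent at least $K\lambda$. Then:*

1. *$C$ virtually bounds.*
2. *A cover of $C$ bounds if and only if it satisfies (H) and (P).*
3. *If $C=\{g\}$, $d\ge1$ and $g^d\in[\Gamma,\Gamma]$, then $g^d$ has commutator length $\operatorname{cl}(g^d)=\lfloor d\operatorname{rot}(g)/2\rfloor+1$.*

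*In particular, in every orbifold with one cusp and for every rationally null-homologous $w\notin\langle b\rangle$, the element $wb^n$ is hyperbolic and virtually bounds for all $n\ge K(|w|+1)$.*

This settles all the cases left open above. It also gives the least degree of a bounding cover of a single geodesic $g$ as in the theorem. That degree is the order of $[g]$ in $H_1(\Gamma;\mathbb Z)$, except that it is $2$ when $[g]=0$ and $\operatorname{rot}(g)$ is even.

In the setting of Calegari's conjecture, and its analogue in every genus, we find the optimal threshold up to an additive constant.

**Theorem B.** *Let $\Sigma$ be a once-punctured surface of genus $h\ge1$. Use the free basis dual to a $4h$-gon with opposite sides identified, so that $b=a_1\cdots a_{2h}a_1^{-1}\cdots a_{2h}^{-1}$. There is a constant $K_h$ such that:*

1. *If $w\in[\Gamma,\Gamma]\setminus\langle b\rangle$ and $n\ge |w|/2+K_h$, then $g=wb^n$ virtually bounds. It bounds if and only if $\operatorname{rot}(g)$ is odd, and $\operatorname{cl}(g)=\lfloor\operatorname{rot}(g)/2\rfloor+1$.*
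2. *For every even length at least $6$, there is such a word $w$ of that length for which $wb^n$ does not virtually bound for any $0\le n<|w|/2-2$.*

Theorem A is a consequence of Theorem C below, a packing criterion for arbitrary multicurves.

Several ingredients come from earlier work. Placing negative cusp excursions under positive ones is an idea of [CL]. Lemma 2 is a form of Walker's immersion criterion, and Proposition 8 uses his covering trick. Lemma 3 is in the spirit of the Hall–Stallings completion of a graph immersion to a cover. Realizing even permutations over a handle is classical in the Hurwitz existence problem [EKS]. The main new step is Proposition 6, which replaces the case-by-case gluing arguments of [CL] and [W].

## 2. Fans and the packing criterion

Fix an *arc system* $E$. This is a finite set of disjoint proper arcs in $X$, missing the cone points, that cut $X$ into *cells*. Each cell $P$ is a disk with at most one cone point. Let $o(P)$ be the order of that point, or $1$ if there is none, and put $L=\operatorname{lcm}_P o(P)$.

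A *tile* is the orbifold universal cover of a cell. Its boundary alternates between *sides*, which lie over arcs of $E$, and *corners*, which are segments lying over $\partial X$. We require every tile to have at least two sides. To obtain such a system, cut off each cone point by an arc and then cut the remainder into a disk.

Let $\ell_i$ be the number of arc endpoints on $\partial_iX$. Give each of the $\ell_i$ segments between them length $1/\ell_i$, so that $\partial_iX$ has length $1$. Constants in $O(\cdot)$ depend only on $\Sigma$, $E$ and the generating set.

The universal cover $\widetilde X\subset\mathbb H^2$ is a union of tiles. We call the lifts of arcs *edges* and the components of $\partial\widetilde X$ *lines*. Lines correspond to parabolic fixed points. The graph dual to the tiling is a tree $\mathcal T$.

**Lemma 1.** *The edges ending on a given line form a geodesic in $\mathcal T$, and each edge joins distinct lines. A line over $\partial_iX$ is joined to any other line by at most $\ell_i$ edges.*

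*Proof.* Every tile has at least two sides, so following a line gives a path in $\mathcal T$ without backtracking. In particular it meets no edge twice. Among any $\ell_i+1$ edges ending on the line, two differ by a nontrivial element of its stabilizer. This element is parabolic and preserves no other line. ∎

A hyperbolic element $g$ has an axis in $\mathcal T$. The edges crossed by this axis are the *crossings* of $g$. Equivalently, they are the edges whose two parabolic points lie on opposite sides of the axis of $g$ in $\mathbb H^2$. Each crossing has a right end and a left end.

A *positive fan* is a maximal set of crossings whose right ends lie on one line. A *negative fan* is defined in the same way using left ends. Fans are finite intervals in the sequence of crossings. If the line lies over $\partial_iX$, the fan is *at cusp $i$*, and its *width* $\operatorname{wd}$ is its number of crossings divided by $\ell_i$. Thus width measures the number of turns around the cusp. The fans of a multicurve are those of its entries $g$, counted modulo $\langle g\rangle$.

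Given $K\ge0$, call the positive fans of width at least $K$ *bins*. Call a negative fan an *item* if it is not a subset of a bin. The multicurve is **$K$-packable** if every item can be assigned to a bin at the same cusp so that, for every bin $B$,
$$K+\sum_{R\text{ assigned to }B}\bigl(\operatorname{wd}(R)+K\bigr)\le\operatorname{wd}(B).$$
This property passes to covers: number the lifts of each fan, and assign the $j$th lift of $R$ to the $j$th lift of $B$.

**Theorem C.** *There is a constant $K_0=K_0(\Sigma,E)$ such that the following hold for every multicurve $C$.*

1. *If $C$ bounds, then it satisfies (H) and (P) and is $0$-packable.*
2. *If $C$ satisfies (H) and (P) and is $K_0$-packable, then it bounds.*
3. *If $C$ satisfies (H) and is $K_0$-packable, then $\operatorname{rot}(C)\in\mathbb Z$. If moreover $C=\{g\}$, then $\operatorname{cl}(g)=\lfloor\operatorname{rot}(g)/2\rfloor+1$.*

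## 3. Partial covers

A *partial cover* is a compact oriented surface $Y$, possibly disconnected, with an orientation-preserving immersion to $X$ of the following kind. Its boundary contains finitely many disjoint *free sides*, each mapping homeomorphically to an arc of $E$. The rest of its boundary maps to $\partial X$.

Each arc of $E$ has two *shores*, one on each side. Cutting $Y$ along the preimage of $E$ shows that partial covers are exactly the surfaces made from finitely many tiles by gluing some pairs of sides that lie over opposite shores of an arc. The glued pairs are the *edges* of $Y$.

The components of the preimage of $\partial X$ are *rims*. A boundary circle of $Y$ is either a *closed rim*, which has integer length, or contains a free side. In the second case we call it *outer*. A *full cover* is a partial cover without free sides, that is, a finite orbifold cover of $X$ by a surface. Its degree is divisible by $L$.

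To *insert $n$ turns* at a boundary point over $\partial_iX$ means to splice into the boundary loop a path that runs $n$ times positively around $\partial_iX$.

The tiles along the axis of a hyperbolic element $g$, taken modulo $\langle g\rangle$, form an annular partial cover, the *collar* of $g$. Its right boundary represents $g$ and its left boundary represents $g^{-1}$. Both are outer. Each negative fan $R$ determines a left rim of length at most $\operatorname{wd}(R)+1$. Every other left rim is a single corner.

**Lemma 2.** *Suppose every component of a partial cover $Y$ has negative Euler characteristic, and every boundary circle is outer. Then $\partial Y$ represents a multicurve that bounds, and $\operatorname{rot}(\partial Y)=-\chi(Y)$.*

*Proof.* Attach a new tile along each free side, and repeat indefinitely, attaching each new tile along one side only. Then attach covers of the cusp neighbourhoods along all rims. The result is an orbifold covering $\widehat Y\to\Sigma$, where $\widehat Y$ is a complete hyperbolic surface that deformation retracts to $Y$.

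Each boundary circle of $Y$ cuts off one end of $\widehat Y$. That end contains infinitely many tiles, so it has infinite area and is a funnel. The convex core of $\widehat Y$ is therefore a compact surface with geodesic boundary, isotopic to $Y$. Restrict the covering to it and apply Gauss–Bonnet. ∎

**Lemma 3 (filling).** *Let $D$ be a union of boundary circles of a partial cover, containing $f$ free sides. Suppose $[D]$ lies in the subgroup of $H_1(\Gamma;\mathbb Z)$ generated by the $[b_i]$. Then one can add $O(f+1)$ tiles and glue in pairs all their sides together with all the free sides in $D$. The other boundary circles are unchanged.*

We call the new edges *seams*.

*Proof.* Attach one tile for each cell to the graph $\partial X\cup E$. This gives a 2-complex $X'$ with fundamental group $\Gamma$, and
$$H_1(X',\partial X)=\mathbb Z^E/\langle o(P)\,\partial P\rangle .$$
Count the free sides in $D$ with signs given by their shores. This gives $z\in\mathbb Z^E$ with $\|z\|_1\le f$. By hypothesis there are integers $a(P)$ with
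$$z+\sum_P a(P)o(P)\,\partial P=0. \tag{1}$$
Since $\sum_P\partial P=0$ in $\mathbb Z^E$, we may shift all the numbers $a(P)o(P)$ by a common multiple of $L$. Arrange that their minimum lies in $[0,L)$. Their values on the two shores of an arc $e$ differ by $|z_e|$, so they all lie in $[0,L+f)$.

Add $a(P)$ tiles over each $P$. By (1), equally many of the sides to be glued lie over the two shores of each arc. Pair them arbitrarily. ∎

We fix some full covers for later use.

- Take $L/o(P)$ tiles over each cell $P$ and pair all sides. This gives a full cover $W_0$ of degree $L$.
- For $1\le i\le r$, take the tiles along the line of $b_i$, modulo $\langle b_i\rangle$. They form an annulus with a closed rim of length $1$. Apply Lemma 3 to its other boundary circle. This gives a full cover $W_i$ with a distinguished boundary circle of length $1$ over $\partial_iX$.

## 4. Rewiring the boundary

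**Lemma 4.** *There are a connected full cover $Z$ and an embedded one-holed torus $T\subset Z$ with the following properties.*

1. *$T$ meets each boundary circle of $Z$ in exactly one arc.*
2. *Let $z$ be a boundary circle of $Z$ over $\partial_iX$, and let $v\in\partial_iX$ be an arc endpoint. Then some edge of $Z$ is disjoint from $T$, has one endpoint on $z$ over $v$, and has its other endpoint on a different boundary circle.*

*Proof.* For each arc of $E$ choose a lift to $\widetilde X$. Let $\gamma,\gamma'$ be the positive generators of the stabilizers of its two lines. They do not commute. Since $\Gamma$ is virtually free, it has a torsion-free normal subgroup $N$ of finite index containing none of these finitely many commutators $[\gamma,\gamma']$.

If $\nu\in N$ carried one of the two lines to the other, then $\gamma'=\nu\gamma\nu^{-1}$, and so $[\gamma,\gamma']\in N$. Hence every edge of $N\backslash\widetilde X$ joins distinct boundary circles. This property persists in covers. Pass to a connected finite cover $Z_0$ of positive genus, and let $s\ge2$ be its number of boundary circles.

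Choose a one-holed torus in the interior of $Z_0$, and push out disjoint fingers from it, one to each boundary circle. This gives $T_0\subset Z_0$ satisfying (1), which we put in general position with the edges. Choose a prime $p>s$ that exceeds the number of components of $T_0\cap e$ for every edge $e$.

There is a homomorphism $H_1(Z_0)\to\mathbb Z/p$ that vanishes on $H_1(T_0)$ and takes the values $1,\dots,1,1-s$ on the boundary circles. Let $Z$ be the associated cyclic cover, and let $T$ be one lift of $T_0$. Every boundary circle of $Z_0$ has connected preimage, which gives (1). Every edge of $Z_0$ has $p$ lifts, and fewer than $p$ of them meet $T$. This gives (2). ∎

Put $q=\deg Z$. Call the boundary circles of $Z$ *colours*. In any copy of $Z$, call the copy of $T$ a *port*, and call its arc on the circle $z$ a *plug* of colour $z$.

**Equipping an edge.** Let $e$ be an edge of a partial cover. Take a new copy of $Z$ and an edge $e'$ in it as in Lemma 4(2), lying over the same arc as $e$. Cut along $e$ and $e'$ and reglue crosswise.

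The endpoints of $e'$ lie on distinct circles. So the effect on the old boundary is to insert one whole boundary circle of $Z$ at each endpoint of $e$. The remaining circles of $Z$ become new closed rims. The port is intact. Since $Z$ cut along $e'$ is connected, the component containing $e$ stays connected and now contains the port.

Repeat this operation on one of the two new edges, until every colour over the relevant cusp has been inserted at each endpoint of $e$. We call this *equipping* $e$. It uses $O(1)$ copies of $Z$ and has exactly two effects on the boundary:

- Each endpoint of $e$ is replaced by a *stretch* of integer length $O(1)$, containing plugs of all colours over its cusp.
- There are $O(1)$ new closed rims, each of length $O(1)$ and each containing a plug.

For $0\le i\le r$, obtain $W_i^*$ from $W_i$ by equipping every original edge $q$ times in the same way. Every boundary circle of $W_i^*$ contains a plug. The degree and the lengths of the original circles are unchanged modulo $q$.

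**Switches.** A *switch* is an operation on the boundary 1-manifold alone. Cut two plugs of the same colour at their midpoints and reconnect the halves the other way, respecting orientations. The two resulting arcs are again called plugs. A switch merges two circles or splits one circle in two.

**Lemma 5.** *Let $Y_1$ be a partial cover containing disjoint ports, at least one in each component. Perform a sequence of switches on $\partial Y_1$.*

1. *If the number of switches is even, the result is the boundary of a partial cover $Y_2$. Every component of $Y_2$ has positive genus, and $\chi(Y_2)=\chi(Y_1)$.*
2. *If it is odd, the result is the boundary of a compact oriented surface $Y_2$ without closed components, with an orbifold map to $X$, and $\chi(Y_2)=\chi(Y_1)-1$.*

*Proof.* Write the union of the ports as $T\times\{1,\dots,m\}$. The circle $\partial T$ alternates between plugs and arcs $J$ along which $T$ is attached to the rest of $Z$. The arcs $J\times\{1,\dots,m\}$ and the reconnected plugs form an $m$-fold cover of $\partial T$. The parity of its monodromy is the parity of the number of switches.

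Every even permutation is a commutator in the symmetric group [O]. The circle $\partial T$ is the commutator of a free basis of $\pi_1T$. So in the even case the cover of $\partial T$ extends to a cover $T'\to T$. In the odd case, write the monodromy as a commutator times a transposition. The cover then extends with one simple branch point.

Replace the ports by $T'$, gluing along the arcs $J\times\{1,\dots,m\}$, and map $T'$ to $X$ through $T$. The resulting surface $Y_2$ has the required boundary and Euler characteristic. In the even case the map is still an immersion. Every component of $Y_2$ contains a component of $T'$, so it has positive genus and contains a plug. ∎

## 5. Absorption

Let $Y$ be a partial cover with $M\ge1$ *marked* edges. Assume that every component contains a marked edge, and that every closed rim contains an endpoint of a marked edge. Call the marked endpoints on outer circles *slots*. The other marked endpoints cut the closed rims into *pieces*.

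Give each slot $k$ an integer $n_k\ge0$. Let $C$ be the list of conjugacy classes obtained from the outer circles by inserting $n_k$ turns at each slot $k$.

Assign some of the pieces, including all those of length greater than $2$, to slots over the same cusp. Let $m_k$ be the number of pieces assigned to $k$, and let $s_k$ be $n_k$ minus their total length.

**Proposition 6.** *There is a constant $K_1=K_1(\Sigma,E)$ with the following property. Suppose $[C]=0$ in $H_1(\Gamma;\mathbb Z)$, and*
$$s_k\ge K_1(1+m_k)\ \text{ for every }k,\qquad \sum_k s_k\ge K_1M. \tag{2}$$
*Then $C$ is a multicurve, $\operatorname{rot}(C)$ is an integer, and the union of two copies of $C$ bounds. If (P) holds, then $C$ itself bounds. If $C=\{g\}$, then $\operatorname{cl}(g)=\lfloor\operatorname{rot}(g)/2\rfloor+1$.*

*Proof.* All implied constants below are independent of $K_1$, which we take sufficiently large. There are at most $2M$ slots and at most $2M$ pieces.

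**Step 1: homology.** Let $\Delta_i$ be the sum of the $n_k$ over cusp $i$, minus the total length of the closed rims over cusp $i$. Since $[\partial Y]=[C]=0$, we have $\sum\Delta_i[b_i]=0$.

In the standard presentation of $H_1(\Gamma)$, the only relations are $\sum b_i=\sum c_j$ and $o_jc_j=0$, where $c_j$ encircles the cone point of order $o_j$. Hence all the $\Delta_i$ equal one integer $\Delta$, and $L$ divides $\Delta$.

The sum of the $s_k$ over any one cusp is $\Delta$ plus the length of the unassigned pieces there. It is therefore at most $\Delta+4M$. By (2),
$$\Delta\ge(K_1/r-4)M. \tag{3}$$

**Step 2: placing the assigned pieces.** Equip all marked edges. From now on we only add disjoint full covers and perform switches. Call a circle without free sides *loose*.

Let $d_k$ be $n_k$ minus the current length of the stretch at slot $k$. A loose circle containing a plug can be merged, by one switch, into any slot over its cusp. This lowers $d_k$ by the length of the circle, and the stretch still contains plugs of all colours over that cusp. Our aim is to make every $d_k$ zero and leave no loose circles.

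Let $D$ be the total degree of the full covers used so far, including those used for equipping. At every stage, for each cusp $i$,
$$\sum_{k\text{ over }i}d_k-(\text{total length of loose circles over }i)=\Delta-D. \tag{4}$$

Fix one colour over each cusp. In each stretch on an original closed rim, choose one plug of that colour. By switching these plugs, split the rim into one circle for each piece. Each new circle contains a plug, and its length exceeds that of its piece by $O(1)$.

Merge the circles of the assigned pieces into their slots. Now $d_k\ge s_k-O(1+m_k)\ge K_1/2$. There remain $O(M)$ loose circles, each of length $O(1)$ and each containing a plug.

**Step 3: correcting residues.** For each slot $k$, over cusp $i$ say, add fewer than $q$ copies of $W_i^*$ and merge their distinguished circles into $k$. These circles have length $1$ modulo $q$, so we can arrange that $q\mid d_k$. This lowers $d_k$ by $O(1)$, so $d_k$ remains nonnegative.

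The numbers $\Delta$, $D$ and $q$ are multiples of $L$, and $\deg W_0^*\equiv L\pmod q$. So by adding fewer than $q$ copies of $W_0^*$ we can arrange that $q\mid\Delta-D$.

We still have $D=O(M)$, and every loose circle has length $O(1)$ and contains a plug.

**Step 4: placing the rest.** By (4), the total length of the loose circles over each cusp is divisible by $q$. Among any $q$ integers, some nonempty subcollection has sum divisible by $q$. We can therefore partition the loose circles over each cusp into bundles of at most $q$ circles, each bundle having total length divisible by $q$. These total lengths are at most a constant $c=O(1)$.

By (3), $\Delta-D>2cM$. As long as a bundle remains over cusp $i$, equation (4) shows that some slot over $i$ has $d_k>c$. Merge the bundle into that slot.

When no bundles remain, the $d_k$ are nonnegative multiples of $q$, with sum $\Delta-D$ over each cusp. Add $(\Delta-D)/q$ copies of $Z$. The circles of one copy over one cusp have total length $q$. Merge $d_k/q$ such groups into each slot $k$. Now every $d_k$ is zero and no loose circle remains. The switched boundary represents exactly $C$, and all its circles contain free sides.

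**Step 5: realizing the switches.** Let $Y_1$ be the equipped surface together with all the added covers, before any switch. Every component contains a port.

First perform the switches on each of two copies of $Y_1$. Their total number is even. Lemmas 5 and 2 show that $C$ is a multicurve, that two copies of it bound, and that $\operatorname{rot}(C)=-\chi(Y_1)$.

Now use one copy. Each switch changes the number of circles by one. So the number of switches is congruent modulo $2$ to
$$\#\partial Y_1-\#C\equiv\chi(Y_1)-\#C\equiv\operatorname{rot}(C)-\#C.$$
If (P) holds, this number is even, and $C$ bounds by Lemmas 5 and 2.

Finally let $C=\{g\}$. In either parity, Lemma 5 gives a connected surface with boundary $g$ and genus $\lfloor\operatorname{rot}(g)/2\rfloor+1$. The Milnor–Wood inequality $\operatorname{rot}(g)\le2\operatorname{cl}(g)-1$ shows that this genus is minimal. ∎

## 6. Proof of Theorem C

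### Necessity

Suppose $C$ bounds $S$, and give $S$ the pulled-back metric. The universal cover of a component of $S$ develops onto a convex set $\Omega\subset\mathbb H^2$. It is bounded by axes of entries of $C$ and lies to the left of each. The fundamental group $H$ of the component embeds in $\Gamma$ and contains no parabolic elements.

**Lemma 7.** *Every parabolic point $\xi$ lies to the right of exactly one boundary axis $\alpha(\xi)$ of $\Omega$. A crossing of a boundary axis $\beta$, with left end at $\xi$, is a crossing of exactly one other boundary axis, namely $\alpha(\xi)$. The two axes cross it in opposite directions.*

*Proof.* Since $S$ is compact, $\Omega$ misses a horoball at $\xi$. By convexity, $\xi$ is not in the closure of $\Omega$. So it lies behind exactly one boundary axis. An edge from $\xi$ to $\eta$ is crossed by no boundary axis if $\alpha(\xi)=\alpha(\eta)$. Otherwise it is crossed by exactly $\alpha(\xi)$ and $\alpha(\eta)$, with right ends $\xi$ and $\eta$ respectively. ∎

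It follows that the negative fans at $\xi$ of the various boundary axes are disjoint subsets of the positive fan of $\alpha(\xi)$ at $\xi$. Assign them to that fan. The assignment is $H$-equivariant, and $H$ acts freely on parabolic points. So it descends to $C$ and shows that $C$ is $0$-packable. Conditions (H) and (P) were noted in the introduction. This proves part 1.

### Sufficiency

Let $C$ satisfy (H) and be $K_0$-packable, with $K_0\ge3$. Let $N$ be the total number of bins and items. Start with the disjoint union of the collars of the entries of $C$.

We first shorten each bin $B$. Suppose it is at cusp $i$, and number its crossings consecutively from $1$. Choose the integer $n_B\ge0$ with $2<\operatorname{wd}(B)-n_B\le3$. Cut along crossings number $\ell_i+1$ and $\ell_i+1+n_B\ell_i$, discard the tiles between them, and reglue. Mark the reglued edge. Inserting $n_B$ turns at its right endpoint restores the original right boundary.

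By Lemma 1, an item can meet $B$ only within its first or last $\ell_i$ crossings. So the rims of the items are unchanged and contain no marked endpoint. By the same lemma, the negative fan through the marked edge lies inside the shortened bin. Thus every negative fan of the shortened collars is either an original item or lies in a shortened bin. In the second case it has width at most $1$, again by Lemma 1.

The shortened collars therefore have $O(N)$ negative fans, and all their rims are arcs. A tile has a free side on the left only where one negative fan ends and the next begins. So there are $O(N)$ free sides on the left.

By (H), the class of the left boundary lies in the subgroup generated by the $[b_i]$. Fill it using Lemma 3, and mark all the seams. There are now $M=O(N)$ marked edges. Every component contains one, and every closed rim contains a marked endpoint.

The slots correspond to the bins. Each item $R$ gives one piece, of length at most $\operatorname{wd}(R)+1$. All other pieces have length at most $2$. Assign the pieces of the items as in the packing. Then
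$$s_B\ge\operatorname{wd}(B)-3-\sum_{R\text{ assigned to }B}(\operatorname{wd}(R)+1)\ge(K_0-3)(1+m_B).$$
Summing gives $\sum s_B\ge(K_0-3)N$. For $K_0$ large, (2) holds, and Proposition 6 proves parts 2 and 3. ∎

## 7. Proof of Theorem A

We show that $C$ is $K_0$-packable when $K$ is large. Put $\ell=\max_i\ell_i$.

First, every cusp has a block. Suppose that cusp $i$ has one and cusp $j$ has none. Intersection number with an arc from $\partial_iX$ to $\partial_jX$ gives a homomorphism $\Gamma\to\mathbb Z$. It takes the value $1$ on $b_i$, the value $-1$ on $b_j$, and vanishes on the other boundary classes. Its value on $C$ is at least $K\lambda-O(\lambda)>0$, a contradiction.

Fix a base vertex of $\mathcal T$ and represent each generator by a fixed path. Represent $b_i^n$ by a bounded path, then a *run* of $n\ell_i$ steps along the line of $b_i$, then another bounded path. The line lies to the right of the run. Each entry of $C$ is thereby represented by a periodic path made of runs and connecting paths. Taking one period of each entry, the connecting paths have total length $O(\lambda)$.

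Runs along different lines share at most $\ell$ edges, by Lemma 1. Runs along the same line have the same direction and do not cancel each other. So removing the backtracking at a junction deletes only $O(\lambda)$ edges from each adjacent run.

For large $K$, the axes of the entries therefore consist of shortened runs, each of width at least $K\lambda-O(\lambda)$, and $O(\lambda)$ other crossings. Each shortened run lies in a bin.

An item is not contained in a run, so by Lemma 1 it meets a run only within $\ell$ crossings of an end. Hence the items contain $O(\lambda)$ crossings altogether. Their number and their total width are both $O(\lambda)$. For large $K$, all items at cusp $i$ fit into a single bin containing a run at that cusp. Thus $C$ is $K_0$-packable, and so are all its covers.

Theorem C now gives parts 2 and 3. For part 1, choose $d\ge1$ with $d[C]=0$. Then $d\operatorname{rot}(C)\in\mathbb Z$ by Theorem C(3), so $2d$ copies of $C$ satisfy (H) and (P).

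It remains to check that $wb^n$ is hyperbolic in the last assertion. The cancellation argument did not use hyperbolicity. It shows that $b^nw$ has an axis in $\mathcal T$ that follows the line of $b$ for more than $\ell$ edges. So $b^nw$ has infinite order. If it were parabolic, its axis would follow the line that it preserves. By Lemma 1 this would be the line of $b$, giving $w\in\langle b\rangle$. ∎

## 8. The sharp threshold

Assume now that there is one cusp. We avoid paying a constant for each item by first merging the closed rims.

**Proposition 8.** *There is a constant $K_2=K_2(\Sigma,E)$ with the following property. Let $g$ be hyperbolic and rationally null-homologous. Choose a corner $\kappa_P$ of each cell $P$. Suppose that, for every $P$, the left boundary of the collar of $g$ has at most $u$ corners over $\kappa_P$. Insert $n\ge u+K_2$ turns at the right endpoint of any crossing. Then the resulting class $g'$ is hyperbolic and virtually bounds. If there are no cone points, all conclusions of Proposition 6 hold for $\{g'\}$.*

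*Proof.* The left boundary is null-homologous in the underlying surface of $X$, whose first homology is torsion-free. Run the proof of Lemma 3 in that surface, using copies of cells in place of tiles, so that $o(P)$ and $L$ are replaced by $1$. This fills the left boundary using no copy of some cell $P_0$. The result may have cone points.

Among all such fillings that use no copy of $P_0$, choose one, $Y$, with the fewest closed rims. It is connected, since components not containing the collar could be discarded. Counting corners over $\kappa_{P_0}$ shows that its closed rims have total length at most $u$.

Form a graph whose vertices are the closed rims and whose edges are the seams. It is connected, because $Y$ is connected and the left boundary of the collar and the boundary of each added cell are circles. Choose a spanning tree. We claim that at most two of its seams lie over any one arc of $E$.

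Let $v,v'$ be the endpoints of the arc. For the $j$th tree seam over it, let $\alpha_j$ and $\beta_j$ be the rims containing its endpoints over $v$ and $v'$.

Suppose two of these seams have $\alpha_1\ne\alpha_2$ and $\beta_1\ne\beta_2$. A tree has no loops or double edges, so $\{\alpha_1,\alpha_2\}\ne\{\beta_1,\beta_2\}$. Regluing the two seams crosswise then performs two merges, contradicting minimality.

So any two of these seams share their $\alpha$ or their $\beta$, and they cannot share both. If there are three, then after possibly exchanging $v$ and $v'$ they have a common rim $\alpha$. The rims $\alpha,\beta_1,\beta_2,\beta_3$ are then distinct. There are two cyclic ways to reglue the three seams. Both merge $\beta_1,\beta_2,\beta_3$ into one circle, and one of them keeps $\alpha$ a single circle. This again contradicts minimality and proves the claim.

Mark the tree seams and the chosen crossing. Every closed rim now contains a marked endpoint. There are at most $2|E|+1$ marked edges, one slot, and at most $4|E|+1$ pieces. Assign all pieces to the slot. Then (2) holds with $K_2=(4|E|+2)K_1$. If there are no cone points, Proposition 6 applies directly.

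In general, take $L$ copies of the collar, and $L/o(P)$ tiles for each added copy of a cell $P$. Every side to be glued has $L$ preimages. Glue the preimages of paired sides bijectively. The result is a partial cover that covers $Y$ with degree $L$.

Lift the marked edges, and assign one lift of each piece to each of the $L$ slots. Then (2) still holds. Also $L[g']=0$, since $[g']$ is torsion and the torsion subgroup of $H_1(\Gamma)$ has exponent $L$. So Proposition 6 applies to $L$ copies of $g'$. ∎

**Example.** In the modular orbifold, take $E$ to be one arc separating the two cone points. Let $\mathsf R,\mathsf L$ be the usual parabolic generators, with $\mathsf R$ positive. Over the cell of order $3$, a letter $\mathsf R$ contributes two left corners and a letter $\mathsf L$ contributes one. Over the other cell, each contributes one. So the positive word $\mathsf R^{p_1}\mathsf L^{q_1}\cdots\mathsf R^{p_m}\mathsf L^{q_m}$ virtually bounds when
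$$p_1\ge2\sum_{j>1}p_j+\sum_jq_j+O(1).$$
The bound in [CL] is $p_1\ge3\sum_{j>1}p_j+3\sum_jq_j+11m+3$. Our coefficients are smaller, although we have not computed the additive constant.

### Proof of Theorem B

Cut $\Sigma$ into an ideal $4h$-gon. Label its sides counterclockwise by
$$x_1,\dots,x_{2h},x_1^{-1},\dots,x_{2h}^{-1},$$
where a label is the letter read on leaving through that side. Following the boundary gives
$$b=x_1x_2^{-1}\cdots x_{2h-1}x_{2h}^{-1}\;x_1^{-1}x_2\cdots x_{2h-1}^{-1}x_{2h}.$$
So $a_j=x_j^{(-1)^{j-1}}$ is the basis in the statement.

**Upper bound.** Add a diagonal $\delta$ separating the sides $x_j$ from the sides $x_j^{-1}$, and use the resulting arc system with two cells. In each cell $P$, let $\kappa_P$ be the corner immediately before $\delta$ in counterclockwise order.

In a tile of a collar, the right boundary runs counterclockwise from the entry side to the exit side. Hence $\kappa_P$ can be on the left only if the exit is not through $\delta$. Such exits correspond to the letters $x_j$ of the cyclically reduced word for one cell, and to the letters $x_j^{-1}$ for the other. A null-homologous word has equally many of each kind. So Proposition 8 applies with $u$ equal to half the cyclically reduced length.

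Now let $w$ be a reduced word as in the theorem. No two-letter subword of the cyclic word $b$ occurs in the cyclic word $b^{-1}$. Reduce $b^Nwb^N$ for large $N$, and suppose $c$ letters of $w$ cancel. Then the two powers of $b$ together lose between $c$ and $c+2$ letters.

Let $n_0$ be the least integer with $4hn_0\ge c+4$, so that $n_0\le c/4+2$. The cyclically reduced form of $g_0=wb^{n_0}$ retains at least two consecutive letters of $b^{n_0}$. Its length is at most $|w|-c+4h+4$. For $n\ge n_0$, the class $wb^n$ is obtained from it by inserting $n-n_0$ turns at the right endpoint of the crossing given by a retained letter.

The element $g_0$ is hyperbolic. Otherwise its cyclic word would be a positive power of $b$, and the same would hold for $wb^n$ for all $n\ge n_0$. This is impossible: since $w\notin\langle b\rangle$, the trace of $wb^n$ is, up to sign, a nonconstant affine function of $n$.

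Proposition 8 therefore applies once
$$n\ge n_0+\tfrac12(|w|-c+4h+4)+K_2.$$
The right side is at most $|w|/2+2h+4+K_2$. This proves part 1.

**Lower bound.** Put $x=x_1$ and $y=x_2$. For $k\ge1$ let
$$w_k=y\,x^{-k}\,y^{-2}\,x^k\,y.$$
This word is null-homologous and has length $2k+4$. For every $n\ge0$, the word $w_kb^n$ is cyclically reduced. It is hyperbolic, since it contains $y^{-2}$ and no power of $b$ does.

Suppose a cover of $w_kb^n$ of degree $d$ bounds. Lemma 7 pairs its letters $x$ bijectively with its letters $x^{-1}$. We claim that no $x$ in a subword $y^{-1}x^ky$ of $w_k$ is paired with an $x^{-1}$ in a subword $yx^{-k}y^{-1}$ of $w_k$.

Suppose otherwise. Let $\beta$ and $\beta'$ be the corresponding boundary axes of $\Omega$, which cross a common edge $e$. Let $\mu$ be the axis of the conjugate of $x$ that crosses $e$. Along $\mu$, the sides labelled $y$ are on the left and those labelled $y^{-1}$ are on the right.

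The axis $\beta$ enters and leaves the strip of polygons along $\mu$ through sides labelled $y$. So it lies entirely to the left of $\mu$. Similarly, $\beta'$ enters and leaves through sides labelled $y^{-1}$ and lies entirely to the right of $\mu$. Since $\beta$ and $\mu$ cross $e$ in the same direction, $\beta'$ lies to the right of $\beta$. This is impossible, because $\Omega$ contains $\beta'$ and lies to the left of $\beta$.

So the $dk$ letters $x$ in the copies of $w_k$ are paired with letters $x^{-1}$ in the copies of $b^n$. There are exactly $dn$ of these. Hence $n\ge k=|w_k|/2-2$, which proves part 2. ∎
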